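\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\Uh}{\hat{U}}
\newcommand{\Yt}{\tilde{Y}}

\title{Packets of migrants and trees of excursions:\\
a short proof of the comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutzenthaler (2012) compared the total mass of a system of locally regulated
interacting diffusions with that of a tree of excursions, the virgin island
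model, in three stochastic orders. We give a short proof of this theorem for all
three orders, with the same assumptions and the same test functions. Migrants
are made to travel in packets. Sending one packet to an empty island increases
the total mass, by an elementary inequality for birth and death chains, and
sending all packets to empty islands gives exactly a subtree of the virgin island
model. The proof also covers the convex order, for which the original argument
relies on a preservation of convexity that fails for concave drift.

\medskip\noindent
\textbf{Keywords:} island model; virgin island model; excursion measure;
stochastic order; directional convexity.\\
\textbf{AMS MSC 2010:} 60K35; 60E15; 92D25.
\end{abstract}

\section{Introduction}

A population which lives on a countable set $G$ of islands and is regulated
locally can be described by the stochastic differential equations
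\begin{equation}\label{eq:X}
 dX_t(i)=\Bigl[\sum_{j\in G}X_t(j)m(j,i)-X_t(i)+\mu\bigl(X_t(i)\bigr)\Bigr]dt
 +\sigma\bigl(X_t(i)\bigr)\,dB_t(i),\qquad i\in G,
\end{equation}
driven by independent Brownian motions $B(i)$. The matrix $m$ gives the
destinations of the emigrants, and $\mu$ and $\sigma^2$ are the infinitesimal
mean and variance of local reproduction. The standard example has logistic
$\mu$ and linear $\sigma^2$. If individuals compete only within their own
island, then the best thing a migrant can do is to find an empty one. So the
total mass $|X_t|:=\sum_{i\in G}X_t(i)$ should be dominated, whatever $m$ is, by
the total mass $V_t$ of a model in which all migrants do this.

We first recall what is known. Hutzenthaler and Wakolbinger (2007) \cite{HW07}
bounded~\eqref{eq:X} by a mean field model and deduced a condition for local
extinction. The model in which every migrant finds an empty island is the
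\emph{virgin island model} of Hutzenthaler (2009) \cite{H09}, built from the
excursion measure of Pitman and Yor (1982) \cite{PY82}. The domination of $|X|$
by $V$ is the main result of Hutzenthaler (2012) \cite{H12}, and it transfers the
extinction criterion of \cite{H09} to~\eqref{eq:X}. The paper \cite{H12} also
obtains the virgin island model as a limit of $N$-island models. That second
result, which Hutzenthaler and Pieper (2020) \cite{HP20} have extended, is neither
used nor reproved here.

The only proof of the comparison that we know of is the one in \cite{H12}. It
first dominates $X$ by a loop-free system indexed by islands and numbers of
migration steps. This needs smoothed coefficients and concavity properties of the
multidimensional semigroup. It then decomposes each island of the loop-free system
into families. This needs a Poisson limit theorem for diffusions with vanishing
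immigration, which is proved by reversing time under the excursion measure.

Our proof has none of these steps. It starts from the following observation.
Discard from the virgin island model all excursions which stay below a level
$\eps$, and discard the initial piece of every other excursion, up to the time at
which it hits $\eps$. What is left is an ordinary branching process of islands.
Each island emits \emph{packets} of mass $\eps$, and each packet founds a new
island after a random travel time. If the packets land instead on the islands
prescribed by $m$, then we get an approximation of~\eqref{eq:X}. There are only
finitely many packets up to any given time, so we can pass from one system to the
other by diverting one packet at a time. The effect of one diversion is settled by
a statement about a single island: mass $x+y$ does better when it is split between
two islands. We check this for birth and death chains on a finite set.

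A splitting inequality for one island is also central in \cite{H12}. For the usual
and the concave order we obtain it from the same generator inequality as there, a
method which goes back to Cox, Fleischmann and Greven (1996) \cite{CFG96}. The fact
that Poisson offspring preserve the relevant classes of test functions is used in
\cite{H12} too, and preservation of concavity appears in \cite{HW07}. Commuting
difference operators with a birth and death generator is a known route to convex
dominations; see Chafa\"{\i} and Joulin (2013) \cite{CJ13}. One-at-a-time
replacement is of course Lindeberg's device. What is new, as far as we know, is the
packet system with its exact embedding into the virgin island model, and the
argument for the convex order, where the generator method does not apply (see
Remark~\ref{r:convex}).

\section{The virgin island model}\label{sec:vim}

The assumptions in this section and the next are those of \cite{H12}.

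\begin{assumption}\label{a:coeff}
Either $I=[0,\infty)$ and $|I|:=\infty$, or $I=[0,|I|]$ with $0<|I|<\infty$. The
functions $\mu\colon I\to\R$ and $\sigma^2\colon I\to[0,\infty)$ are locally
Lipschitz continuous and vanish at $0$, and $\sigma^2>0$ on $(0,|I|)$. For some
$L\in[0,\infty)$ we have $\mu(x)-\mu(y)\le L(x-y)$ and $\sigma^2(y)\le L(y+y^2)$
whenever $x\ge y$ are in $I$. If $|I|<\infty$, then $\mu(|I|)\le0=\sigma^2(|I|)$.
\end{assumption}

Put $b(y):=\mu(y)-y$. An island without immigration follows the unique strong
solution of
\begin{equation}\label{eq:Y}
 dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dB_t .
\end{equation}
Its scale function is
$S(y):=\int_0^y\exp\bigl(-\int_0^z 2b(x)/\sigma^2(x)\,dx\bigr)dz$.

\begin{assumption}\label{a:exc}
For some $y_0\in(0,|I|)$, the integrals $\int_0^{y_0}y/\sigma^2(y)\,dy$ and
$\int_{y_0}^{|I|}y/(\sigma^2(y)S'(y))\,dy$ are finite.
\end{assumption}

Then $S$ is well defined and $S(\eps)/\eps\to1$ as $\eps\to0$. An \emph{excursion}
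is a continuous path $\chi\colon\R\to[0,\infty)$ which is positive on some interval
$(0,T_0)$, $T_0\in(0,\infty]$, and zero elsewhere. Let $T_\eps$ be its first
hitting time of $\eps>0$. The excursion measure $Q$ is the limit, as $y\to0$ and
away from the zero path, of the law of $Y$ started in $y$ divided by $S(y)$. We use
the description by which $Q$ is constructed in \cite[Section~3]{PY82} and in
\cite[Sections~2 and~9]{H09}. For every $\eps\in(0,|I|)$,
\begin{equation}\label{eq:Q}
 \parbox{0.85\textwidth}{$Q(T_\eps<\infty)=1/S(\eps)$, and under
 $Q(\,\cdot\mid T_\eps<\infty)$ the path $(\chi_{T_\eps+t})_{t\ge0}$ is independent
 of $T_\eps$ and is distributed as $Y$ started in $\eps$.}
\end{equation}
Let $\nu_\eps$ be the law of $T_\eps$ under $Q(\,\cdot\mid T_\eps<\infty)$. Fix
$y_0\in(0,|I|)$ and let $\eps<y_0$. By the independence in~\eqref{eq:Q},
$\nu_\eps$ is also the law of $T_\eps$ under $Q(\,\cdot\mid T_{y_0}<\infty)$. Along
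every excursion $T_\eps\to0$ as $\eps\to0$. Hence
\begin{equation}\label{eq:nu}
 \lim_{\eps\to0}\nu_\eps\bigl((s,\infty)\bigr)=0\qquad\text{for all }s>0 .
\end{equation}

The virgin island model with summable initial masses $(x_i)_{i\in G}$ is a random
family of islands $(s,\chi)$, where the island $(s,\chi)$ has mass $\chi_{t-s}$ at
time $t$. Generation zero consists of the islands $(0,Y^i)$, where the $Y^i$ are
independent solutions of~\eqref{eq:Y} with $Y^i_0=x_i$. Given the generations up to
the $n$-th, each island $(s,\chi)$ of generation $n$ independently has a Poisson
point process of daughter islands $(t,\chi')$ with intensity
$\chi_{t-s}\,dt\otimes Q(d\chi')$. The total mass is
\[
 V_t:=\sum_{(s,\chi)}\chi_{t-s},\qquad t\ge0 .
\]
From $\E Y_t\le e^{Lt}Y_0$ we get $\int\chi_t\,Q(d\chi)\le e^{Lt}$. Summing over
generations gives $\E V_t\le e^{(L+1)t}\sum_ix_i$, so $V_t$ is almost surely finite.

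\section{Main result}\label{sec:main}

\begin{assumption}\label{a:mig}
The set $G$ is finite or countable, $m(j,i)\ge0$ for all $i,j\in G$, and
$\sum_{i\in G}m(j,i)\le1$ for all $j\in G$.
\end{assumption}

Let $X$ be the strong solution of~\eqref{eq:X} with finite total mass; see
\cite[Proposition~2.1]{HW07} and \cite[Section~3]{H12}. Apart from the equation, we
only need the routine bound $\E|X_t|\le e^{Lt}|X_0|$ for deterministic $X_0$. It
follows by summing~\eqref{eq:X} over the finite subsystems from which $X$ is
constructed.

Monotonicity of functions of several variables refers to the coordinatewise order,
and $e_l$ is the $l$-th unit vector. A function $f$ is \emph{directionally convex}
if all its increments $f(\cdot+he_l)-f(\cdot)$, $h>0$, are non-decreasing. It is
\emph{directionally concave} if they are all non-increasing.

\begin{theorem}[stated in Section 3 of \cite{H12}]\label{thm:main}
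Suppose that Assumptions~\ref{a:coeff}, \ref{a:exc} and~\ref{a:mig} hold and that
$|X_0|<\infty$ almost surely. Let $V$ be the total mass of the virgin island model
started in $X_0$. Let $t_1,\dots,t_n\ge0$, and let $f\colon[0,\infty)^n\to\R$ be a
non-decreasing Borel function which is bounded or non-negative. Then
\begin{equation}\label{eq:main}
 \E f\bigl(|X_{t_1}|,\dots,|X_{t_n}|\bigr)\le\E f\bigl(V_{t_1},\dots,V_{t_n}\bigr)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $\mu$ is subadditive and $\sigma^2$ is additive;
\item[\textup{(b)}] $\mu$ is concave, $\sigma^2$ is superadditive and $f$ is
directionally concave;
\item[\textup{(c)}] $\mu$ is concave, $\sigma^2$ is subadditive and $f$ is
directionally convex.
\end{enumerate}
\end{theorem}

The three cases are the orders $\le_{\mathbb F_{+\pm}}$, $\le_{\mathbb F_{+-}}$ and
$\le_{\mathbb F_{++}}$ of \cite{H12}. No growth condition is imposed on $f$. The
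proof occupies Section~\ref{sec:proof}.

\begin{remark}\label{r:convex}
In \cite{H12}, case (c) is derived from the assertion, in Subsection~5.1 there, that
the semigroup of $Y$ preserves non-decreasing convex functions when $\mu$ is
concave. This assertion does not hold in general. Take $\mu(y)=y-y^2$ and
$\sigma^2(y)=y$. Jensen's inequality gives $\frac{d}{dt}\E Y_t\le-(\E Y_t)^2$, so
$\E Y_t\le1/t$ for every starting point. As a function of the starting point,
$\E Y_t$ is thus bounded, non-decreasing and not constant, and hence not convex.
Step~3 in the proof of Lemma~\ref{l:chain} shows that the conclusion of case (c) is
nevertheless true.
\end{remark}

\section{Comparison with the virgin island model}\label{sec:proof}

\subsection{Outline}

Subsection~\ref{ssec:split} proves the splitting inequality for one island. It is the
only place where the hypotheses (a)--(c) on $\mu$ and $\sigma^2$ are needed.
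Subsection~\ref{ssec:packets} introduces the packet system and dominates it by the
virgin island model. Subsection~\ref{ssec:conv} shows that the packet system
approximates $X$. Only the smaller side of~\eqref{eq:main} is approximated in this
way, so Fatou's lemma completes the proof in Subsection~\ref{ssec:final}.

\subsection{Preliminaries}

We fix one of the three cases and a time $T\in(0,\infty)$. All time points lie in
$[0,T]$. For a path $H$ we abbreviate $f(H):=f(H_{t_1},\dots,H_{t_n})$. By
conditioning, we may assume that $X_0$ is deterministic.

We may also assume that $\mu$ and $\sigma^2$ are defined on $[0,\infty)$. Indeed, if
$|I|<\infty$, then $\sigma^2$ is not superadditive, so we are in case (c). Beyond
$|I|$ we then put $\sigma^2:=0$ and continue $\mu$ affinely with slope $\mu'(|I|-)$.
This preserves (c) and the Lipschitz and growth conditions, and it changes neither
$X$ nor $V$. Note that $b$ is subadditive in all cases and that $b(y)\le Ly$.

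A \emph{test function} on a product of intervals of $\R$ or of $\mathbb Z$ is a
continuous, non-negative, non-decreasing function which is directionally concave in
case (b) and directionally convex in case (c). The composition of a test function
with an affine map with non-negative coefficients is a test function, because its
increments are sums of increments of the original function.

\begin{lemma}\label{l:test}
It suffices to prove~\eqref{eq:main} for test functions.
\end{lemma}

\begin{proof}
Adding a constant to a bounded $f$, we may assume $f\ge0$. Case (a) is the standard
fact that bounded continuous non-decreasing functions generate the usual stochastic
order on $\R^n$; see \cite[Section~3.3]{MS02}. In case (c), $f$ is monotone and
convex in each variable, hence continuous.

In case (b), $f$ is concave in each variable but may jump at the boundary. We have
$f(\lambda x)\ge\lambda^nf(x)$ for $\lambda\in(0,1)$, so $f$ is lower
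semicontinuous. With independent unit rate Poisson processes $P_l$, define the
Sz\'asz--Mirakyan approximations
$f_r(x):=\E f\bigl(P_1(rx_1)/r,\dots,P_n(rx_n)/r\bigr)$. Jensen's inequality in each
variable gives $f_r\le f$, and Fatou's lemma gives $\liminf_{r\to\infty}f_r\ge f$.
The function $f_r$ is an exponential times a convergent power series, so it is
continuous. It is a test function because the $P_l$ have independent non-negative
increments. Now~\eqref{eq:main} for all $f_r$ implies
$\E f(|X|)\le\liminf_r\E f_r(|X|)\le\E f(V)$.
\end{proof}

\subsection{Splitting the mass of one island}\label{ssec:split}

Let $a,\beta\colon\N_0\to\R$ vanish at $0$ and satisfy $a\ge0$ and $d:=a-\beta\ge0$.
For $N\ge2$, let $\xi^k$ be the chain on $\{0,\dots,N\}$ which starts in $k$ and
jumps from $j$ to $j+1$ at rate $a(j)\1_{j<N}$ and from $j$ to $j-1$ at rate $d(j)$.
Let $\tilde\xi^k$ be an independent copy.

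\begin{lemma}\label{l:chain}
Suppose that $\beta$ and $a$ have the properties which our case requires of $\mu$
and $\sigma^2$, respectively. Then
$\E f(\xi^{x+y})\le\E f(\xi^x+\tilde\xi^y)$ whenever $x+y\le N$ and $f$ is a test
function on $\{0,\dots,2N\}^n$.
\end{lemma}

\begin{proof}
Put $\nabla\phi(k):=\phi(k)-\phi(k-1)$ and
$\Delta\phi(k):=\nabla\phi(k+1)-\nabla\phi(k)$. The generator of the chain is
$\Gen\phi=a\Delta\phi+\beta\nabla\phi$, where $\phi(N+1)$ is read as $\phi(N)$. Let
$\Gen_2$ be the generator of the independent pair. We will often use the
\emph{positivity principle}: if a matrix $A$ has non-negative off-diagonal entries,
$\partial_tv\ge Av$ and $v_0\ge0$, then $v_t\ge0$ for all $t\ge0$.

We may assume $t_1\le\dots\le t_n$, and we compute both expectations backwards in
time. Let $U(p;z)$ and $u(p;x,y)$ be the conditional expectations of $f$ for the
single chain and for the pair, given the vector $p$ of total masses observed so far
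and the present state $z$ or $(x,y)$. We begin at time $t_n$ with $U=u=f(p)$ and
alternate between two operations.
\begin{itemize}
\item[(O)] \emph{Observation.} A pair $\Uh(p,q;z)$, $\hat u(p,q;x,y)$ is replaced by
$U(p;z):=\Uh(p,z;z)$ and $u(p;x,y):=\hat u(p,x+y;x,y)$.
\item[(E)] \emph{Evolution.} For fixed $p$, solve $\partial_tU=\Gen U$ and
$\partial_tu=\Gen_2u$ for some length of time.
\end{itemize}
We must show that in the end $u(x,y)\ge U(x+y)$ for $x+y\le N$. We often omit $p$
from the notation. The operators $\nabla$ and $\Delta$ act on the state, and $\theta$
ranges over $\{1,\dots,N-1\}$.

\smallskip\noindent
\emph{Step 1: the shape of $U$.} The following property holds throughout.
\begin{itemize}
\item[(P)] $U$ is non-decreasing in $(p,z)$. Each increment $U(p+e_l;z)-U(p;z)$ is
non-increasing in $(p,z)$ in case (b) and non-decreasing in $(p,z)$ in case (c).
\end{itemize}
Indeed, (O) clearly preserves (P). So does (E), since the semigroup of a birth and
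death chain is positive and preserves monotonicity in the state.

Next we follow the second differences. Under (O),
\begin{equation}\label{eq:O}
 \Delta U(\theta)-\Delta\Uh(\theta;\theta)
 =\bigl[\Uh(\theta+1;\theta+1)-\Uh(\theta;\theta+1)\bigr]
 -\bigl[\Uh(\theta;\theta-1)-\Uh(\theta-1;\theta-1)\bigr].
\end{equation}
By (P), this is non-positive in case (b) and non-negative in case (c). Under (E), we
apply $\Delta$ to $\Gen U$ and use
\[
 \Delta(\beta\nabla U)(\theta)=\beta(\theta+1)\Delta U(\theta)
 -\beta(\theta-1)\Delta U(\theta-1)+\Delta\beta(\theta)\nabla U(\theta)
\]
and $\Delta U(N)=-\nabla U(N)$. This gives
\begin{equation}\label{eq:E}
 \partial_t\Delta U=M\Delta U-\psi\qquad\text{on }\{1,\dots,N-1\},
\end{equation}
where, with the convention $\gamma(0)=\gamma(N)=0$,
\begin{align*}
 (M\gamma)(\theta)&:=a(\theta+1)\gamma(\theta+1)
 +\bigl(\beta(\theta+1)-2a(\theta)\bigr)\gamma(\theta)+d(\theta-1)\gamma(\theta-1),\\
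 \psi(\theta)&:=-\Delta\beta(\theta)\nabla U(\theta)+\1_{\theta=N-1}\,a(N)\nabla U(N).
\end{align*}
The off-diagonal entries of $M$ are non-negative, and $\psi\ge0$ in cases (b) and (c).

\smallskip\noindent
\emph{Step 2: cases (a) and (b).} Extend $U$ to $\N_0$ by $U(z):=U(z\wedge N)$. In
case (b), $U$ stays concave in the state by~\eqref{eq:O} and~\eqref{eq:E}, and the
extension is concave because $U$ is non-decreasing. We claim that both operations
preserve the inequality $u(x,y)\ge U(x+y)$ on $\{0,\dots,N\}^2$. Write $z=x+y$. For
(O), we have $\hat u(z;x,y)\ge\Uh(z;z\wedge N)\ge\Uh(z\wedge N;z\wedge N)$. For (E),
the function $w(x,y):=U(x+y)$ satisfies
\begin{align*}
 \Gen_2w(x,y)&=\bigl(a(x)+a(y)\bigr)\Delta U(z)+\bigl(\beta(x)+\beta(y)\bigr)\nabla U(z)\\
 &\ge a(z)\Delta U(z)+\beta(z)\nabla U(z)\ \ge\ \partial_tw(x,y).
\end{align*}
The last step is an equality for $z\le N$, and for $z>N$ it reads
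$0\ge-d(N)\nabla U(N)$. The positivity principle for $u-w$ proves the claim.

\smallskip\noindent
\emph{Step 3: case (c).} Now the term $\psi$ destroys the convexity of $U$. We record
the loss of convexity in a function $\kappa$ and show that the pair gains a
corresponding amount over the single chain. Put $c_\theta(k):=(k-\theta)^+$ and
\[
 K_\theta(x,y):=c_\theta(x+y)-c_\theta(x)-c_\theta(y)\ge0,
\]
and define $K_0=0$ and $K_N\ge0$ by the same formula. Note that $K_\theta(x,y)=0$
unless $x+y>\theta$. In this step we extend $U$ (and $\Uh$) to $\N_0$ so that it is
affine in the state on $\{N-1,N,\dots\}$. We claim that throughout there is a function
$\kappa(p;\theta)\ge0$, non-decreasing in $p$, such that $\gamma:=\Delta U+\kappa\ge0$
and
\begin{equation}\label{eq:inv}
 u(x,y)\ \ge\ w(x,y):=U(x+y)+\sum_\theta\kappa(\theta)K_\theta(x,y)
 \qquad\text{on }\{0,\dots,N\}^2 .
\end{equation}
This implies the lemma, and it holds at the start with $\kappa=0$.

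For (O), let $\hat\kappa(q;\theta)$ belong to $(\Uh,\hat u)$ and put
$\kappa(\theta):=\hat\kappa(\theta;\theta)$. Then $\gamma\ge0$ by~\eqref{eq:O}. With
$z=x+y$ we have $\hat\kappa(z;\theta)K_\theta(x,y)\ge\kappa(\theta)K_\theta(x,y)$, so
\eqref{eq:inv} follows if $\Uh(z;z)\ge U(z)$. For $z\le N$ this is an equality. For
$z>N$, property (P) gives
\begin{align*}
 \Uh(z;z)&=\Uh(z;N)+(z-N)\nabla\Uh(z;N)\\
 &\ge\Uh(N;N)+(z-N)\bigl[\Uh(N;N)-\Uh(N-1;N)\bigr]+(z-N)\nabla\Uh(N-1;N)=U(z).
\end{align*}

For (E), let $\kappa$ evolve by $\partial_t\kappa=M\kappa+\psi$. By (P), $\psi$ is
non-negative and non-decreasing in $p$, so $\kappa$ keeps both properties. By
\eqref{eq:E} we have $\partial_t\gamma=M\gamma$, so $\gamma$ stays non-negative. Since
$U-\sum_\theta\Delta U(\theta)c_\theta$ is affine, we can rewrite $w$ as
\[
 w(x,y)=U(x)+U(y)-U(0)+\sum_\theta\gamma(\theta)K_\theta(x,y).
\]
The sum of the first three terms solves the same equation as $u$. Hence
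$\partial_tw\le\Gen_2w$, and with it~\eqref{eq:inv}, follows once we know that
\begin{equation}\label{eq:K}
 \Gen_2K_\theta\ \ge\ a(\theta)K_{\theta-1}
 +\bigl(\beta(\theta+1)-2a(\theta)\bigr)K_\theta+d(\theta)K_{\theta+1}.
\end{equation}
Indeed, the right-hand side is at least
$\sum_{\theta'=1}^{N-1}M(\theta',\theta)K_{\theta'}$.

To check~\eqref{eq:K}, note that $K_\theta(x,y)$ is constant in $x\ge\theta$ and in
$y\ge\theta$. So the boundary convention at $N$ has no effect, and
\[
 \Gen_2K_\theta(x,y)=\sum_{k=x,y}\Bigl[a(k)\bigl(\1_{z=\theta}-\1_{k=\theta}\bigr)
 +\beta(k)\bigl(\1_{z>\theta}-\1_{k>\theta}\bigr)\Bigr],\qquad z=x+y,
\]
where the sum has two terms even if $x=y$. Let $\ell$ be the affine function which
agrees with $\beta$ at $\theta$ and $\theta+1$. The right-hand side of~\eqref{eq:K}
equals $g(z)-g(x)-g(y)$, where
\[
 g(k):=a(\theta)\bigl(c_{\theta-1}-2c_\theta+c_{\theta+1}\bigr)(k)
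 +\beta(\theta+1)c_\theta(k)-\beta(\theta)c_{\theta+1}(k)
 =a(k)\1_{k=\theta}+\ell(k)\1_{k>\theta}.
\]
Let $\tilde\beta$ be equal to $\beta$ up to $\theta$ and equal to $\ell$ beyond
$\theta$. The difference of the two sides of~\eqref{eq:K} is then
\[
 \1_{z=\theta}\bigl(a(x)+a(y)-a(z)\bigr)
 +\1_{z>\theta}\bigl(\tilde\beta(x)+\tilde\beta(y)-\tilde\beta(z)\bigr).
\]
This is non-negative, because $a$ is subadditive and $\tilde\beta$ is concave with
$\tilde\beta(0)=0$.
\end{proof}

\begin{lemma}\label{l:diff}
Let $Y$, $\Yt$ and $Z$ solve~\eqref{eq:Y} with initial values $x$, $y$ and $x+y$,
where $Y$ and $\Yt$ are independent. For $R\in\N$ and every test function $f$ on
$[0,2R]^n$,
\[
 \E\Bigl[f(Z);\ \sup_{t\le T}Z_t<R\Bigr]\le\E f\bigl((Y+\Yt)\wedge2R\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $x+y<R$. For an integer $r\ge2$ put
\[
 a(k):=\tfrac12r^2\sigma^2(k/r)+Lk,\qquad\beta(k):=r\,b(k/r),\qquad N:=rR .
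\]
These satisfy the hypotheses of Lemma~\ref{l:chain}. Consider the chain on all of
$\N_0$ with rates $a$ and $d$. It does not explode, since $\beta(k)\le Lk$. Let $Y^r$,
$\Yt^r$, $Z^r$ be independent copies started in $\lfloor rx\rfloor$,
$\lfloor ry\rfloor$, $\lfloor rx\rfloor+\lfloor ry\rfloor$ and divided by $r$. They
have jumps of size $1/r$, infinitesimal mean $b(v)$ and infinitesimal variance
$\sigma^2(v)+(2Lv-b(v))/r$ in the state $v$. These coefficients converge locally
uniformly to those of the well-posed equation~\eqref{eq:Y}. By the standard diffusion
approximation \cite[Theorem~7.4.1]{EK86}, the three processes converge weakly to $Y$,
$\Yt$ and $Z$.

The chain on $\{0,\dots,N\}$ can be coupled with the chain on $\N_0$ so that it is
never larger and so that the two agree until they hit $N$. Lemma~\ref{l:chain}
therefore gives the asserted inequality for $Y^r$, $\Yt^r$, $Z^r$. Now let
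$r\to\infty$. At continuous paths, the bounded functional on the right is continuous
and the one on the left is lower semicontinuous.
\end{proof}

\subsection{The packet system is dominated by the virgin island model}
\label{ssec:packets}

Fix a finite set $\Lambda\subseteq G$. Put $\rho:=1/S(\eps)$, where $\eps\in(0,|I|)$
is so small that $\eps\rho\le2$. For $k\in\N_0\cup\{\infty\}$, the \emph{packet system
of order $k$} starts with the islands $i\in\Lambda$ and the masses $X_0(i)$, and obeys
the following rules.
\begin{enumerate}
\item Between arrivals of packets, the masses on the islands follow~\eqref{eq:Y} with
independent Brownian motions.
\item An island of mass $y$ emits packets at rate $\rho y$. This does not change its
mass, as emigration is already included in $b$. Each packet travels for an independent
time with law $\nu_\eps$.
\item A packet emitted by $j\in\Lambda$ is addressed to $i\in\Lambda$ with probability
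$m(j,i)$. All other packets have no address.
\item Each of the first $k$ addressed packets to arrive adds $\eps$ to the mass of its
addressee. Every other packet, on arrival, founds a new island of mass $\eps$.
\end{enumerate}
Let $H^k_t$ be the total mass on the islands at time $t$, and let $\Pi_t$ be the number
of packets in transit. The drift of $H^k+\eps\Pi$ is at most $(L+2)H^k$. So
$e^{-(L+2)t}(H^k_t+\eps\Pi_t)$, stopped at the $j$-th emission, is a non-negative
supermartingale for every $j$. It follows that the expected number of emissions up to
time $T$ is finite and that, with $C_0:=e^{(L+2)T}|X_0|$,
\begin{equation}\label{eq:moment}
 \sup_{t\le T}\E H^k_t\le C_0,\qquad
 \P\Bigl(\sup_{t\le T}H^k_t\ge R\Bigr)\le\frac{C_0}{R}\quad\text{for all }R>0 .
\end{equation}

\begin{lemma}\label{l:prune}
There is a coupling in which $H^0_t\le V_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
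In the virgin island model, keep the islands of generation zero indexed by $\Lambda$,
from time $0$ on. Recursively, if an island is kept from time $s$ on, then keep each of
its daughters $(t,\chi)$ with $t\ge s$ and $T_\eps(\chi)<\infty$ from time
$t+T_\eps(\chi)$ on. Discard all other mass. By~\eqref{eq:Q}, a kept island of mass $y$
produces kept daughters at rate $\rho y$. They appear after independent delays with law
$\nu_\eps$ and then follow independent solutions of~\eqref{eq:Y} started in $\eps$.
These are the rules of the packet system of order $0$.
\end{proof}

Let $W^x$ be the total mass of a packet system of order $0$ which starts from one island
of mass $x\ge0$, and let $\tilde W^x$ be an independent copy. Both are zero at negative
times. The splitting inequality carries over from islands to these trees.

\begin{lemma}\label{l:tree}
For all $x,y\ge0$ and every test function $f$ on $[0,\infty)^n$, we have
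$\E f(W^{x+y})\le\E f(W^x+\tilde W^y)$.
\end{lemma}

\begin{proof}
Let $w^1,w^2,\dots$ be independent copies of $W^\eps$, each delayed by an independent
time with law $\nu_\eps$. For a continuous path $\zeta\colon[0,T]\to[0,\infty)$ put
\[
 \Phi(\zeta):=\E f\Bigl(\zeta+\sum_jw^j_{\cdot-s_j}\Bigr),
\]
where the $s_j$ are the points of an independent Poisson process on $[0,T]$ with
intensity $\rho\zeta_s\,ds$. The functional $\Phi$ is non-decreasing. With $Y$, $\Yt$,
$Z$ as in Lemma~\ref{l:diff}, we have $\E f(W^{x+y})=\E\Phi(Z)$ and, by superposition
of Poisson processes, $\E f(W^x+\tilde W^y)=\E\Phi(Y+\Yt)$.

For $\zeta\le2R$ we generate the Poisson points by thinning. Let $s_1,\dots,s_J$ be the
points of a Poisson process on $[0,T]$ with the constant rate $2R\rho$, and retain
$s_j$ if $v_j\le\zeta_{s_j}$, where the $v_j$ are independent and uniform on $[0,2R]$.
Given $\omega=(s_j,w^j)_{j\le J}$, define on $[0,2R]^{n+J}$ the function
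\[
 g_\omega(p,q):=\E_v\,
 f\Bigl(\Bigl(p_l+\sum_{j=1}^J\1_{v_j\le q_j}\,w^j_{t_l-s_j}\Bigr)_{l\le n}\Bigr),
\]
where $\E_v$ averages over the $v_j$. Then
$\Phi(\zeta)=\E\,g_\omega(\zeta_{t_1},\dots,\zeta_{t_n},\zeta_{s_1},\dots,\zeta_{s_J})$.

Each $g_\omega$ is a test function. It is continuous and non-decreasing, and its
increments in $p$ are averages of increments of $f$. Its increment of size $h$ in $q_j$
is $h/(2R)$ times the average increment of $f$ which results from switching the $j$-th
indicator from $0$ to $1$. This does not depend on $q_j$ and has the required
monotonicity in all other variables. We apply Lemma~\ref{l:diff} to $g_\omega$ and
integrate over $\omega$ to get
\[
 \E\Bigl[\Phi(Z);\ \sup_{t\le T}Z_t<R\Bigr]
 \le\E\Phi\bigl((Y+\Yt)\wedge2R\bigr)\le\E\Phi(Y+\Yt).
\]
Letting $R\to\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:divert}
Every test function $f$ on $[0,\infty)^n$ satisfies $\E f(H^\infty)\le\E f(V)$.
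\end{lemma}

\begin{proof}
Let $k\in\N$. Run the systems of orders $k$ and $k-1$ identically up to the time $\tau$
at which the $k$-th addressed packet arrives. On $\{\tau>T\}$ they agree on $[0,T]$. On
$\{\tau\le T\}$, let $x$ be the mass of the addressee just before this arrival. In both
systems, all later packets found new islands. By the strong Markov property, each island
present at time $\tau$ and each packet then in transit generates an independent tree.
Hence, conditionally on the past, we may write for all $t\ge0$
\[
 H^k_t=\Xi_t+W^{x+\eps}_{t-\tau},\qquad
 H^{k-1}_t=\Xi_t+W^x_{t-\tau}+\tilde W^\eps_{t-\tau}.
\]
Here $\Xi$ consists of the common path before $\tau$ and of the trees of all other
islands and packets, and it is independent of the trees displayed. Given also $\Xi$, the
value of $f$ is a test function of the masses of the displayed trees at the times
$t_l-\tau\ge0$. Lemma~\ref{l:tree} yields $\E f(H^k)\le\E f(H^{k-1})$.

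By induction and Lemma~\ref{l:prune}, $\E f(H^k)\le\E f(H^0)\le\E f(V)$ for all
$k\in\N$. Finally, run the systems of orders $k$ and $\infty$ identically until the
$(k+1)$-st addressed packet arrives. Only finitely many packets arrive before $T$, so
$H^k=H^\infty$ on $[0,T]$ for all large $k$, almost surely. Fatou's lemma applies.
\end{proof}

\subsection{Convergence of the packet system}\label{ssec:conv}

Let $X^\eps_t(i)$, $i\in\Lambda$, be the mass on island $i$ in the packet system of order
$\infty$, where this island is driven by the Brownian motion $B(i)$ of~\eqref{eq:X}. Put
\[
 \delta_\Lambda:=\int_0^T\sum_{j\in G\setminus\Lambda}\E X_s(j)\,ds .
\]
The first moment bound for $X$ shows that $\delta_\Lambda\to0$ as $\Lambda\uparrow G$.

\begin{lemma}\label{l:conv}
For every $t\le T$,
\[
 \limsup_{\eps\to0}\E\Bigl[1\wedge\sum_{i\in\Lambda}|X_t(i)-X^\eps_t(i)|\Bigr]
 \le e^{(1+L)T}\delta_\Lambda .
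\]
\end{lemma}

\begin{proof}
Put $\lambda_s(i):=\sum_{j\in\Lambda}X^\eps_s(j)m(j,i)$, and let $A_t(i)$ be the number
of packets which have arrived on $i$ by time $t$. Then
\[
 X^\eps_t(i)=X_0(i)+\int_0^t\bigl[\lambda_s(i)+b(X^\eps_s(i))\bigr]ds
 +\int_0^t\sigma(X^\eps_s(i))\,dB_s(i)+\Gamma_t(i),
\]
where $\Gamma_t(i):=\eps A_t(i)-\int_0^t\lambda_s(i)\,ds$. Packets addressed to $i$ are
emitted with intensity $\rho\lambda_s(i)$, and $\E\lambda_s(i)\le C_0$
by~\eqref{eq:moment}. The error $\Gamma$ has three sources: the packets in transit, the
compensated counting process of the emissions, and the difference between $\eps\rho$
and $1$. Estimating them in this order and using~\eqref{eq:nu}, we obtain
\begin{equation}\label{eq:Gamma}
 \sup_{t\le T}\E|\Gamma_t(i)|
 \le2C_0\int_0^T\nu_\eps\bigl((s,\infty)\bigr)ds+\sqrt{2\eps C_0T}+|\eps\rho-1|\,C_0T
 \xrightarrow{\ \eps\to0\ }0 .
\end{equation}

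The rest is the argument of Yamada and Watanabe (1971) \cite{YW71}, applied to the
continuous semimartingale $D:=X-X^\eps+\Gamma$ on $\Lambda$. For $\eta>0$ choose an even
convex $\phi\in C^2(\R)$ with bounded second derivative such that
\[
 |v|-\eta\le\phi(v)\le|v|,\qquad|\phi'(v)|\le1,\qquad|v|\,\phi''(v)\le\eta
 \qquad\text{for all }v\in\R .
\]
Let $\tau$ be the first time at which some $X(i)$ or $X^\eps(i)$, $i\in\Lambda$, is at
least $R$. Let $C\ge L$ be a Lipschitz constant of $b$ and $\sigma^2$ on $[0,R]$. Before
$\tau$ we have, in each coordinate,
\[
 \bigl(\sigma(X)-\sigma(X^\eps)\bigr)^2\le C\bigl(|D|+|\Gamma|\bigr),\qquad
 \phi'(D)\bigl(b(X)-b(X^\eps)\bigr)\le L|D|+C|\Gamma| .
\]
For the second bound, use the one-sided Lipschitz condition if $D$ and $X-X^\eps$ have
the same sign; if their signs are opposite, then $|X-X^\eps|\le|\Gamma|$. Now apply
It\^o's formula to $\phi(D(i))$, sum over $i\in\Lambda$ and use Assumption~\ref{a:mig}.
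The finite function $h(t):=\sum_{i\in\Lambda}\E|D_{t\wedge\tau}(i)|$ then satisfies
\[
 h(t)\le(1+L)\int_0^th(s)\,ds+\delta_\Lambda+|\Lambda|(1+CT)\eta
 +\bigl(1+C+C\|\phi''\|_\infty\bigr)\sum_{i\in\Lambda}\int_0^T\E|\Gamma_s(i)|\,ds .
\]
Apply Gronwall's lemma, then let $\eps\to0$ and then $\eta\to0$. By~\eqref{eq:Gamma},
this gives $\limsup_{\eps\to0}h(t)\le e^{(1+L)T}\delta_\Lambda$. The expectation in the
lemma is at most $h(t)+\sum_{i\in\Lambda}\E|\Gamma_t(i)|+\P(\tau\le T)$. The last term
tends to zero as $R\to\infty$, uniformly in $\eps$, by~\eqref{eq:moment} and the path
continuity of $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:final}

By Lemma~\ref{l:test} we may assume that $f$ is a test function. Choose finite sets
$\Lambda_j\uparrow G$. By Lemma~\ref{l:conv} there are $\eps_j\to0$ such that the
processes $\Sigma^j_t:=\sum_{i\in\Lambda_j}X^{\eps_j}_t(i)$, formed from the packet
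systems on $\Lambda_j$, converge to $|X_t|$ in probability for $t=t_1,\dots,t_n$. The
process $\Sigma^j$ is at most the total mass $H^\infty$ of its packet system, so
$\E f(\Sigma^j)\le\E f(V)$ by Lemma~\ref{l:divert}. As $f$ is continuous and
non-negative, Fatou's lemma gives
\[
 \E f(|X|)\le\liminf_{j\to\infty}\E f(\Sigma^j)\le\E f(V).
\]
This is~\eqref{eq:main}.\qed

\end{document}
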